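# Geometric properties of black holes of arbitrary spin embedded in environments without radial pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Einstein cluster, a medium supported by tangential stresses alone, is a standard relativistic model for the environment of a black hole. Its rotating version has so far been obtained in the slow-rotation approximation or by numerical solution of nonlinear partial differential equations. In this work we construct exact rotating black holes whose environment has identically vanishing radial stress. The family covers every subextremal spin and contains two free radial functions, which generalize the density profile and the rotation law. The metric on each surface of constant radius is given in closed form. The two remaining metric functions obey ordinary differential equations in the polar angle, and we prove that these have exactly one regular, equatorially symmetric solution. Neither the spin nor the halo is assumed to be small. The spacetimes are asymptotically flat, have a smooth horizon, and reduce at linear order in spin to the geometry of Datta and Singha. The orbital frequency, the constants of motion, the vertical epicyclic frequency, and the conditions for the light ring and the innermost stable circular orbit are obtained in closed form at all spins. For every spin we also prove that there are arbitrarily heavy halos obeying the dominant energy condition, and halos obeying the weak energy condition that begin arbitrarily close to the horizon.

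## I. Introduction

Space-based detectors will follow extreme mass-ratio inspirals (EMRIs) through very many strong-field orbits [1]. Matter around the central black hole alters these orbits, so waveform models need background geometries that include it [2]. A common choice is the *Einstein cluster*, an anisotropic fluid with zero radial pressure [3, 4]. Cardoso *et al.* used it to place a nonrotating black hole in a Hernquist-type halo [5].

Rotation has been added to this model in three ways.

1. Datta and Singha [6] worked at linear order in spin, with a general density and a general angular velocity of the medium. They reduced the problem to one ordinary differential equation (ODE) and computed the light ring, the innermost stable circular orbit (ISCO) and the epicyclic frequencies. They quote a range of validity $\chi\lesssim0.3$. Slow-rotation backgrounds have since been used to study ringdown [7, 8].
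2. Fernandes and Cardoso [9] reached high spin by numerically solving the full nonlinear elliptic system, for one rotation law. Their solutions underlie later work on geodesics and ringdown [10].
3. Yue, Zhao and Qian [11] and Shen *et al.* [12] gave analytic metrics at finite spin with an exact Kerr cavity. Their sources are Einstein clusters at zero spin, but acquire a radial pressure when the hole rotates.

To our knowledge, no analytic construction keeps the radial stress zero at finite spin, and the existence of such halos has not been proved. We supply both here.

The radial stress vanishes precisely when every timelike cylinder $r=\text{const}$ satisfies the *vacuum* constraint equations. We therefore prescribe the metrics of the cylinders and solve the constraints for the radial lapse and shift. This is a timelike version of the thin-sandwich problem of Baierlein, Sharp and Wheeler [13]. For spacelike slices, Belasco and Ohanian proved a uniqueness theorem [14] and Bartnik and Fodor a local existence theorem [15]. In our setting the problem is an ODE on each cylinder, and we prove global existence and uniqueness.

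We apply this to the Boyer–Lindquist cylinders of a Kerr metric, giving each its own clock rate and rotation rate. Constant rates are known to describe a vacuum cavity inside a halo [7, 12]. Rates that vary with radius produce the halo itself.

As in Refs. [11, 12], the input consists of metric functions. Through linear order in spin they are equivalent to the density and rotation law of Ref. [6]. Beyond that order the density and velocity acquire angle-dependent corrections, which the construction determines. Our solutions are therefore not those of Ref. [9], and we examine the energy conditions separately.

Section II reduces the field equations and proves the existence theorem. Section III constructs the black holes and treats their matter content. Circular orbits are studied in Sec. IV and epicyclic frequencies in Sec. V. Section VI concludes, and two appendices complete the proofs.

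*Notations and Conventions:* We set $G=c=1$ and use the signature $(-,+,+,+)$. The hole has mass parameter $M$ and spin $\chi=a/M$, with $|a|<M$. A prime denotes $d/dr$, subscripts $r,\theta$ on metric functions denote partial derivatives, and $s=\sin^2\theta$.

## II. Equations governing the metric

### A. Constraints on the radial cylinders

Consider the metric

$$
ds^2=N^2dr^2+e^{2\mu}(d\theta+\beta\,dr)^2-e^{2\nu}dt^2+e^{2\psi}(d\phi-\omega\,dt)^2 . \tag{1}
$$

We call $(\mu,\nu,\psi,\omega)$ the *data*. The functions $\mu,\nu,\omega$ and $\psi-\ln\sin\theta$ are taken to be smooth in $r$ and in $s\in[0,1]$. We require $\psi-\ln\sin\theta=\mu$ on the axis, which excludes conical singularities, and we fix the polar angle by

$$
e^{\nu+\psi}=e^{w(r)}\sin\theta . \tag{2}
$$

The unit normal of a cylinder is $k=\xi/N$, where $\xi=\partial_r-\beta\partial_\theta$. The equations to be solved for $N$ and $\beta$ are

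$$
G_{ab}k^b=0 . \tag{3}
$$

By the symmetry $(t,\phi)\to(-t,-\phi)$, the stress-energy tensor then consists of a polar pressure and a $(t,\phi)$ block. Where this block has a timelike eigenvector $u$,

$$
T_{ab}=\rho\,u_au_b+p_\theta\,e_ae_b+p_\phi\,f_af_b , \tag{4}
$$

with $(u,k,e,f)$ orthonormal. This is the anisotropic fluid with $p_r=0$ used in Ref. [9].

Let a dot denote the derivative along $\xi$. In the orthonormal frame of zero-angular-momentum observers (ZAMOs), the extrinsic curvature of a cylinder is

$$
NK^{\hat t}{}_{\hat t}=\dot\nu,\qquad NK^{\hat\phi}{}_{\hat\phi}=\dot\psi,\qquad NK^{\hat\theta}{}_{\hat\theta}=\gamma\equiv\dot\mu-\beta_\theta,\qquad NK_{\hat t\hat\phi}=-\tfrac12e^{\psi-\nu}\dot\omega .
$$

Define

$$
\sigma=\dot\nu+\dot\psi=w'-\beta\cot\theta,\qquad \tau=\frac{\sigma}{N},\qquad D=\tan\theta\,\partial_\theta=2s\,\partial_s,\qquad v=\partial_r-w'D ,
$$

so that $\xi=v+\sigma D$. We also use the quadratic form

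$$
S=\tfrac12\left[(d\psi-d\nu)^2-e^{2\psi-2\nu}d\omega^2\right]=-\frac{2\,d\omega_+\,d\omega_-}{(\omega_+-\omega_-)^2},\qquad \omega_\pm=\omega\pm e^{\nu-\psi}, \tag{5}
$$

and write $S_{vD}=S(v,D)$, and so on. The scalar curvature of a cylinder is

$$
R=2e^{-2\mu}\left[1+\cot^2\theta\left(D\mu+\tfrac14-\tfrac12S_{DD}\right)\right]. \tag{6}
$$

By the Gauss and Codazzi relations, Eq. (3) is equivalent to $K^2-K^i{}_jK^j{}_i=R$ and $\nabla_jK^j{}_i=\partial_iK$. The $t$ and $\phi$ components of the second relation hold identically. The two remaining equations are

$$
RN^2=2\gamma\sigma+2\dot\nu\dot\psi+\tfrac12e^{2\psi-2\nu}\dot\omega^2=2\gamma\sigma+\tfrac12\sigma^2-S_{\xi\xi}, \tag{7}
$$

$$
N\,D\tau=\gamma-\tfrac12\sigma-S_{\xi D}. \tag{8}
$$

Neither contains a radial derivative of $N$ or $\beta$.

On the axis $S_{DD}=1/2$. Hence $D\ln I=S_{DD}-\tfrac12$, with $I=1$ at $s=0$, defines a smooth positive function. Substituting $\xi=v+\sigma D$ in Eq. (7) gives

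$$
RN^2+S_{vv}=2\sigma\left(\gamma-S_{vD}-\tfrac12\sigma D\ln I\right). \tag{9}
$$

The definitions of $\sigma$ and $\gamma$ also give the identity

$$
D\sigma=\gamma-\mu_r+(w'-\sigma)(D\mu+\sec^2\theta). \tag{10}
$$

Introduce $P=\sqrt{Is}\,\tau$ and $Q=Ne^\mu/(I\cos\theta)$. We eliminate $\gamma$ from Eq. (8), first by Eq. (9) and then by Eq. (10). The results are

$$
\partial_s(P^2)=A+\frac{B}{Q^2},\qquad \partial_sQ=\frac{\Gamma\sqrt s}{P}, \tag{11}
$$

where

$$
A=\frac{IR}{2},\qquad B=\frac{e^{2\mu}S_{vv}}{2I(1-s)},\qquad \Gamma=\frac{e^\mu\left[w'(D\mu+\sec^2\theta)-\mu_r+S_{vD}\right]}{2s\sqrt{I(1-s)}} .
$$

Conversely, the second equation in (11) returns Eq. (8), and the first then returns Eq. (9).

On the axis $S_{vD}=-\nu_r$, so the square bracket in $\Gamma$ equals $\psi_r-\mu_r=0$. Thus $A,B,\Gamma$ are smooth for $0\le s<1$.

### B. Existence and uniqueness

**Result 1.** *Suppose that the data satisfy*

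$$
R>0,\qquad S_{vv}>0,\qquad \mu_r,\ \nu_r,\ \psi_r>0 . \tag{12}
$$

*Then Eq. (3) has exactly one smooth, equatorially symmetric solution $(N,\beta)$ with $N>0$. It depends smoothly on $r$ and on any parameters in the data.*

We prove this by shooting from the axis to the equator, where the symmetry requires $\beta=0$.

*Start at the axis.* Regularity requires $P(0)=0$. For $Q(0)=Q_0>0$, the system (11) becomes

$$
Q(s)=Q_0+\int_0^s\Gamma(y)\left[\int_0^1\left(A+BQ^{-2}\right)(\lambda y)\,d\lambda\right]^{-1/2}dy .
$$

On a short interval the right side is a contraction on continuous functions near $Q_0$, and it gains one derivative. There is therefore a unique local solution, smooth in $s$, in $Q_0$ and in parameters. Both $N$ and $\tau$ are smooth and positive. Hence $\beta\partial_\theta=(w'-N\tau)D$ is a smooth vector field at the pole.

*Continuation to the equator.* Put $Y=PQ=e^\mu I^{-1/2}(w'\tan\theta-\beta)$. Then

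$$
\partial_sP=\frac{A}{2P}+\frac{BP}{2Y^2},\qquad \partial_sY=\Gamma\sqrt s+\frac{AY}{2P^2}+\frac{B}{2Y}. \tag{13}
$$

The function $P$ increases. On compact subintervals of $0<s<1$, the term $B/2Y$ keeps $Y$ away from zero. Both right sides then grow at most linearly, so the solution exists for all $s<1$.

Near the equator we write Eq. (9) as

$$
\beta_\theta=\mu_r-\beta\mu_\theta-S_{vD}-\frac\sigma2D\ln I-\frac{R\sigma}{2\tau^2}-\frac{S_{vv}}{2\sigma}. \tag{14}
$$

The last two terms are negative. For $\pi/4\le\theta<\pi/2$ this gives

$$
\beta_\theta\le c\,(1+|\beta|), \tag{15}
$$

with $c$ independent of $Q_0$. Where $\beta\le0$ we have $\sigma\ge w'>0$. Also, $\tau$ is bounded below because $P$ increases. Thus $\beta_\theta\ge-c'(1+|\beta|)$ at such points.

It follows that $\beta$ is bounded and that $\sigma\to w'$ at the equator. The first equation in (11) can be written $\partial_s(P^2)=A+S_{vv}P^2/(2s\sigma^2)$, so $\tau$ is bounded as well. The equations for $(\beta,\tau)$ as functions of $\theta$ are regular at $\pi/2$. Consequently $\beta_e(Q_0)\equiv\beta(\pi/2)$ is a smooth function. When $\beta_e=0$, reflection extends the solution smoothly to the whole sphere.

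*Change of sign.* We have $P^2\ge s\min A$. By Eq. (11), $Q-Q_0$ is then bounded on $s\le1/2$, uniformly in $Q_0$. As $Q_0\to\infty$ we obtain $Y(1/2)\to\infty$, that is, $\beta(\pi/4)\to-\infty$. Equation (15) then gives $\beta_e<0$.

For small $Q_0$, use the variables $Q/Q_0$ and $Q_0P$. This leaves $Y$ and $\beta$ unchanged and replaces $A$ by $Q_0^2A$. The previous two steps remain valid for $A=0$, since $B>0$. So $\beta_e$ extends continuously to $Q_0=0$, where Eq. (7) holds with its left side replaced by zero.

On the axis $\gamma=\dot\psi=\sigma-\nu_r$, and this limiting equation gives $\sigma=\nu_r$. Hence $\beta_\theta(0)=\psi_r>0$. At a first zero of $\beta$ in $(0,\pi/2]$, the same equation would give

$$
w'\beta_\theta=w'\mu_r+\nu_r\psi_r+\tfrac14e^{2\psi-2\nu}\omega_r^2>0 ,
$$

which is impossible. Thus $\beta_e>0$ for small $Q_0$, and $\beta_e$ has a zero.

*Uniqueness.* Any symmetric solution has $\sigma=w'>0$ at the equator, and Eq. (9) forbids zeros of $\sigma$. It therefore solves Eq. (13) with $P,Y>0$. For two such solutions,

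$$
\partial_s\left[(Y_1-Y_2)(P_1-P_2)\right]=-\frac A2\frac{(P_1-P_2)^2}{P_1P_2}(Q_1+Q_2)-\frac B2\frac{(Y_1-Y_2)^2}{Y_1Y_2}\left(\frac1{Q_1}+\frac1{Q_2}\right).
$$

The bracket on the left vanishes at the axis and at the equator, because $Y_1-Y_2\propto\beta_2-\beta_1$. The right side is nonpositive, so the solutions coincide.

*Smooth dependence.* With $\delta=\partial/\partial Q_0$, the linearized identity is

$$
\partial_s(\delta Y\,\delta P)=-AQ\left(\frac{\delta P}{P}\right)^2-\frac BQ\left(\frac{\delta Y}{Y}\right)^2 . \tag{16}
$$

If $\delta\beta_e=0$, integration gives $\delta P\equiv0$. Equation (11) then gives $\delta Q\equiv1$, so $\delta Y=P$, which contradicts $\delta\beta_e=0$. The zero is therefore simple, and the implicit function theorem completes the proof. ∎

The last step needs only $A>0$ and $B\ge0$. Any solution with these signs thus belongs to a smooth family of solutions for all nearby data. We will use this at flat space.

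## III. Results at all orders in spin

### A. The black hole solutions

Write

$$
X=r^2+a^2,\qquad \Delta=X-2Mr,\qquad \Sigma=X-a^2s,\qquad \mathcal A=X^2-a^2\Delta s ,
$$

and let $r_+$ be the larger root of $\Delta$. We take the data

$$
e^{2\mu}=\Sigma,\qquad e^{2\psi}=\frac{\mathcal As}{\Sigma},\qquad e^{2\nu}=\alpha(r)^2\frac{\Delta\Sigma}{\mathcal A},\qquad \omega=\varpi(r)+\alpha(r)\frac{2Mar}{\mathcal A}, \tag{17}
$$

and set $N^2=n^2\Sigma/\Delta$. Each cylinder is a Boyer–Lindquist cylinder of Kerr, with time $\alpha t$ and azimuth $\phi-\varpi t$. Equation (2) holds with $e^w=\alpha\sqrt\Delta$.

The environment is described by two functions $\epsilon(r)$ and $\eta(r)$, through

$$
\frac{\alpha'}{\alpha}=\epsilon,\qquad \frac{\varpi'}{\alpha}=\zeta\equiv\frac{\eta-a\epsilon}{X},\qquad \alpha(\infty)=1,\qquad\varpi(\infty)=0 .
$$

We assume that they are smooth on $[r_+,\infty)$, and that $r^2\epsilon$ and $r^2\eta$ are smooth in $1/r$ at infinity. Finally, define the cubic

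$$
V(z)=M(r^2-a^2-az)+\epsilon\left[\Delta X+\frac{az}{2}\left(3\Delta-\frac{a^2z^2}{X}\right)\right]+\frac{\eta z}{2X}(X+az)^2 . \tag{18}
$$

**Result 2.** *Let $|a|<M$, $\epsilon\ge0$ and $\eta(r_+)=0$, and let $V(z)>0$ for $|z|\le\sqrt\Delta$. Then a unique smooth, equatorially symmetric pair $(n>0,\beta)$ completes the data (17) to a solution of Eq. (3) on $r>r_+$. This solution has the following properties.*

*(i) It extends smoothly through a Killing horizon at $r_+$. The horizon has the intrinsic geometry of the Kerr horizon, and*

$$
J_H=Ma,\qquad \kappa=\alpha\,\frac{r-M}{X}\bigg|_{r_+},\qquad \Omega_H=\left(\varpi+\frac{a\alpha}{X}\right)\bigg|_{r_+}. \tag{19}
$$

*(ii) It is asymptotically flat. With $M_{\rm Halo}=\lim r^2\epsilon$, its mass is $M+M_{\rm Halo}$ and its angular momentum is $Ma+(aM_{\rm Halo}-\lim r^2\eta)/6$.*

*(iii) It is exactly Kerr on any radial interval where $\epsilon=\eta=0$.*

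To prove this we check the inequalities (12). With $z=\sqrt\Delta\sin\theta$,

$$
\omega_\pm=\varpi+\alpha\,\Phi(r,\pm z),\qquad \Phi(r,z)=\frac1z\left(1-\frac{2Mr}{X+az}\right),\qquad \omega_+-\omega_-=\frac{2\alpha\Delta\Sigma}{z\mathcal A}. \tag{20}
$$

Since $D=z\partial_z$, Eq. (5) gives $S_{DD}=\tfrac12+4Mra^2s/\Sigma^2$. Equation (6) then yields

$$
R=\frac{2r\,(r\Sigma-2Ma^2\cos^2\theta)}{\Sigma^3}.
$$

The factor in parentheses is linear in $\cos^2\theta$. It equals $r^3$ at the equator and is at least $2M(r^2-a^2)$ on the axis. Hence $R>0$ for $r\ge r_+$.

The vector $v$ annihilates $\alpha z$, so $vz=-\epsilon z$. Therefore

$$
v\omega_+=\alpha\left[\zeta+\epsilon(\Phi-z\partial_z\Phi)+\partial_r\Phi\right]=\frac{2\alpha V(z)}{z(X+az)^2},
$$

and $v\omega_-$ follows from $z\to-z$. Equation (5) now gives the factorization

$$
S_{vv}=\frac{2V(z)V(-z)}{\Delta^2\Sigma^2}>0 . \tag{21}
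$$

Three signs remain.

- We have $\mu_r=r/\Sigma>0$.
- The function $e^{2\psi}/s=X+2Mra^2s/\Sigma$ has radial derivative at least $2r-2Ma^2/r^2>0$. So $\psi_r>0$.
- We have $\alpha^2e^{-2\nu}=1+2M(r/\Sigma)(X/\Delta)$, and both factors decrease with $r$. So $\nu_r>\epsilon\ge0$.

Result 1 therefore applies on every cylinder. Property (iii) follows from uniqueness, because $n=1,\ \beta=0$ is Kerr. Property (i) is proved in Appendix A.

For (ii), first set $a=\eta=0$. Equations (7) and (8) are then solved by $\beta=0$ and $n=\bar n$, where

$$
\bar n^2\equiv1+\frac{2\epsilon\Delta}{r}. \tag{22}
$$

In general, scale invariance shows that $n$ and $r\beta$ depend only on $\theta$ and $(M/r,\,a/r,\,r\epsilon,\,\eta)$. By the remark after Result 1, they are smooth where these four variables vanish. They are even under $(a,\eta)\to(-a,-\eta)$, so their linear terms are fixed by Eq. (22). Hence

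$$
n=1+\frac{M_{\rm Halo}}{r}+O(r^{-2}),\qquad r\beta=O(r^{-2}),
$$

with remainders smooth in $1/r$. The mass and angular momentum can now be read from $g_{rr}$ and $\omega$. ∎

### B. Slow-rotation limit and choice of rotation law

At $a=\eta=0$, Eq. (22) describes the static Einstein cluster. Its mass function, density and tangential pressure are

$$
m=M+\frac{\epsilon\,(r-2M)^2}{1+2\epsilon\,(r-2M)},\qquad \rho_0=\frac{m'}{4\pi r^2},\qquad p_0=\frac{m\rho_0}{2(r-2m)} . \tag{23}
$$

Conversely, a mass function with $M\le m<r/2$ corresponds to $\epsilon=(m-M)/[(r-2M)(r-2m)]\ge0$. The Hernquist-type halo of Refs. [5, 6], with scale radius $a_0$, is

$$
\epsilon_{\rm H}=\frac{M_{\rm Halo}}{(r+a_0)^2-2M_{\rm Halo}(r-2M)} . \tag{24}
$$

It is smooth and positive at all radii when $M_{\rm Halo}<2(a_0+2M)$, so it can be used unchanged at any spin.

Since $n$ and $\beta$ are even in $(a,\eta)$, the only correction at linear order is $\omega=\varpi+2Ma\alpha/r^3$. The frame-dragging equation of Ref. [6] can be written

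$$
J'=\frac{8\pi}{3}r^4Ne^{-\nu}(\rho_0+p_0)(\Omega-\omega),\qquad J\equiv-\frac{r^4\omega'}{6\alpha\bar n},
$$

where $\Omega$ is the angular velocity of the fluid. In our variables,

$$
\eta=\frac{a\epsilon\Delta+6(Ma-\bar nJ)}{r^2}. \tag{25}
$$

Take any solution of Ref. [6] with $\rho_0\ge0$ for which $\epsilon$ and $\eta$ are smooth at the horizon and have the assumed falloff. Set $Ma=J(2M)$, so that $\eta$ vanishes at the horizon. Shift the argument of $\epsilon$ and $\eta$ by the second-order amount $2M-r_+$.

The inequality $\sqrt\Delta\le r-|a|$ gives

$$
r^2-a^2-az\ge r(r-|a|),\qquad |q|<\tfrac14,\qquad q\equiv az/X . \tag{26}
$$

Thus $V\ge Mr(r-|a|)-|\eta|X\sqrt\Delta$, which is positive when the rotation is slow enough. *Every such linear solution is therefore the first-order term of a family of exact solutions.*

The ZAMO law $\Omega=\omega$ corresponds to $J=Ma$. We continue it to finite spin by

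$$
\eta=\frac aX\left[\epsilon\Delta-6M(\bar n-1)\right]. \tag{27}
$$

This vanishes at $r_+$. Since $0\le\bar n-1\le\epsilon\Delta/r$, we can write $\eta=\lambda a\epsilon\Delta/X$ with $-5\le\lambda\le1$. The terms of $V$ that involve the halo then sum to

$$
\epsilon\Delta X\left\{1+\frac q2\left[3-\frac{a^2s}{X}+\lambda(1+q)^2\right]\right\}.
$$

By Eq. (26), the square bracket has modulus less than $6$, and the sum is nonnegative.

*With the law (27), Result 2 holds for every $|a|<M$ and every profile $\epsilon\ge0$.* The halo then has exactly zero net angular momentum.

### C. Energy conditions

We now use the law (27) and the profiles

$$
\epsilon=\Theta(r)\,\epsilon_{\rm H}(r),\qquad M_{\rm Halo}\le a_0/2 . \tag{28}
$$

Here $\Theta\ge0$ is a smooth nondecreasing cutoff that tends to $1$ at infinity, smoothly in $1/r$. The ratio $M_{\rm Halo}/M$ is unrestricted. The three halos of Ref. [6] are included, with $\Theta\equiv1$.

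**Result 3.** *There is a numerical constant $c_*$ such that the following hold when $a_0\ge c_*|a|$. Let $r_1=\max(6M,c_*|a|)$.*

*(a) At every spin, the source in $r\ge r_1$ is a fluid (4) obeying the dominant energy condition. If $\Theta=0$ for $r\le r_1$, this condition holds everywhere.*

*(b) For $\Theta\equiv1$ there is $a_*>0$, depending on $M$ and the halo, such that for $|a|<a_*$ the source is a fluid obeying the weak energy condition throughout the exterior.*

*(c) For every spin and every $r_{\rm in}>r_+$, one can choose $\Theta$ and deform the data on a bounded radial interval with the following outcome. The solution of Eq. (3) is Kerr for $r\le r_{\rm in}$. For all $r>r_{\rm in}$ its source is a fluid with $\rho>0$ obeying the weak energy condition.*

For (a), put $x=r\epsilon$. The ZAMO-frame components $r^2T_{\hat a\hat b}$ depend only on $(M/r,\,a/r,\,x,\,rx',\,\theta)$, and they are affine in $rx'$. By the remark after Result 1, they are smooth near the compact set

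$$
a=0,\qquad 0\le M/r\le\tfrac16,\qquad 0\le x\le\tfrac14 .
$$

Let $T^{(0)}={\rm diag}(\rho_0,0,p_0,p_0)$ be the static source (23). The difference $T-T^{(0)}$ vanishes when $a=0$. It also vanishes when $x=x'=0$, since both metrics are then vacuum. For $|a|/r$ below a fixed number, Taylor's theorem gives

$$
r^2\left|T_{\hat a\hat b}-T^{(0)}_{\hat a\hat b}\right|\le c\,\frac{|a|}{r}\left(x+|rx'|\right). \tag{29}
$$

Here and in the next paragraph $c$ denotes numerical constants.

Write $d=r-2M$, with $r\ge6M$. Equations (24) and (28) give

$$
\epsilon_{\rm H}d\le\frac16,\qquad |\epsilon_{\rm H}'|\,d\le2\epsilon_{\rm H},\qquad (\epsilon_{\rm H}d^2)'\ge\frac{a_0\,\epsilon_{\rm H}d}{r+a_0}.
$$

The first inequality implies $x\le1/4$ and $m<r/3$, so $p_0\le\rho_0/2$. From Eq. (23),

$$
m'=\frac{(\epsilon d^2)'+2\epsilon^2d^2}{(1+2\epsilon d)^2}\ge\frac12\left[\Theta'\epsilon_{\rm H}d^2+\frac{a_0\,\epsilon d}{r+a_0}\right].
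$$

Hence $x+|rx'|\le c\,(1+r/a_0)\,m'$, and Eq. (29) becomes

$$
\left|T_{\hat a\hat b}-T^{(0)}_{\hat a\hat b}\right|\le c\,|a|\left(\frac1r+\frac1{a_0}\right)\rho_0 . \tag{30}
$$

Choose $c_*$ so that the right side is at most $\rho_0/10$. A boost then diagonalizes the $(\hat t,\hat\phi)$ block. It changes the diagonal entries by at most $2T_{\hat t\hat\phi}^2/(T_{\hat t\hat t}+T_{\hat\phi\hat\phi})\le\rho_0/40$. Thus $\rho\ge7\rho_0/8$ and $|p_\theta|,|p_\phi|\le5\rho_0/8$, which proves (a).

For (b), only the region $r_+<r\le6M$ remains. Appendix A shows that the quantities

$$
T_{\hat t\hat t}/\Delta,\qquad T_{\hat\theta\hat\theta},\qquad T_{\hat\phi\hat\phi},\qquad T_{\hat t\hat\phi}/\sqrt\Delta \tag{31}
$$

are continuous up to the horizon, jointly in $a$. At $a=0$ the first three are strictly positive and the last is zero. By compactness, for small $|a|$ the polar pressure is positive and the $(\hat t,\hat\phi)$ block is positive definite. A boost diagonalizes such a block with $\rho,p_\phi>0$.

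Part (c) is proved in Appendix B. ∎

Part (b) cannot be improved to the dominant energy condition, which the untruncated profile violates near the horizon even at zero spin [5].

## IV. Equatorial Circular Geodesics

Circular equatorial orbits depend only on $g_{tt}$, $g_{t\phi}$ and $g_{\phi\phi}$. For the data (17) they can therefore be found without solving Eq. (11). All formulas in this section are exact in the spin and in the halo parameters.

### A. Orbital frequency, energy and angular momentum

Write the orbital frequency as $\Omega_o=\varpi+\alpha\tilde\Omega$, and define

$$
\mathcal E=1-\frac{2M}{r}(1-a\tilde\Omega),\qquad \mathcal L=X\tilde\Omega-\frac{2Ma}{r}(1-a\tilde\Omega).
$$

The normalization of the four-velocity gives $(u^t)^{-2}=\alpha^2(\mathcal E-\tilde\Omega\mathcal L)$. An orbit is geodesic when this expression is stationary in $r$ at fixed $\Omega_o$. Using $\partial_r\tilde\Omega=-\zeta-\epsilon\tilde\Omega$, we find

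$$
r\tilde\Omega^2-\frac{M}{r^2}(1-a\tilde\Omega)^2=\epsilon\,\mathcal E+\zeta\,\mathcal L . \tag{32}
$$

This is a quadratic equation for $\tilde\Omega$, whose roots give the two branches of orbits. On a timelike orbit, the conserved quantities per unit mass are

$$
L=\frac{\mathcal L}{\sqrt{\mathcal E-\tilde\Omega\mathcal L}},\qquad E=\frac{\alpha\,\mathcal E+\varpi\,\mathcal L}{\sqrt{\mathcal E-\tilde\Omega\mathcal L}} . \tag{33}
$$

### B. Light ring and ISCO

A light ring is a zero of $\partial_r\omega_\pm$ on the equator. With $z=\pm\sqrt\Delta$, Eq. (20) gives

$$
r\left(r^2-3Mr+2a^2+2az\right)=z(X+az)\left[\epsilon\,(z+a)+\zeta\,(X+az)\right]. \tag{34}
$$

For $a>0$ the upper sign is prograde. The left side vanishes at the Kerr light rings.

On each cylinder, the energy conjugate to Kerr time is $\tilde E(r)=(E-\varpi L)/\alpha$. Equatorial motion therefore obeys $n_e^2(u^r)^2=U$, where $n_e=n(r,\pi/2)$ and

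$$
U=\tilde E^2-1+\frac{2M}{r}-\frac{L^2+a^2(1-\tilde E^2)}{r^2}+\frac{2M(L-a\tilde E)^2}{r^3}. \tag{35}
$$

This is the Kerr potential [16] with $E$ replaced by $\tilde E(r)$. The ISCO satisfies $U''=0$. The derivatives are taken at fixed $E$ and $L$, using $\tilde E'=-\epsilon\tilde E-\zeta L$, and are then evaluated on Eq. (33).

The metric agrees with that of Ref. [6] through linear order in spin. The orbital formulas of that work are therefore the linearizations of Eqs. (32)–(35).

## V. Epicyclic frequencies

The inverse metric gives

$$
\Sigma\,g^{ab}u_au_b=\frac{\Delta}{n^2}(u_r-\beta u_\theta)^2+u_\theta^2+\left(\frac{L}{\sin\theta}-a\tilde E\sin\theta\right)^2-\frac{(X\tilde E-aL)^2}{\Delta}.
$$

Since $\beta=0$ on the equator, the shift does not enter at quadratic order about a circular orbit. The angular frequencies of small oscillations, measured in the time $t$, are

$$
\nu_\theta^2=\frac{L^2+a^2(1-\tilde E^2)}{r^4(u^t)^2},\qquad \nu_r^2=-\frac{U''}{2n_e^2(u^t)^2}. \tag{36}
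$$

In this section only, $\nu_r$ and $\nu_\theta$ denote frequencies, as in Ref. [6]. The vertical frequency is fully explicit. The radial frequency, and hence a resonance radius, needs the single number $n_e$ from Eq. (11) at each radius.

We also give this number explicitly at second order in spin. Take $\eta=O(a)$ and odd in $a$, with $J$ as in Eq. (25), and set

$$
\beta=\beta_2\sin\theta\cos\theta,\qquad n^2=n_e^2+n_2\cos^2\theta,\qquad h=\frac{a^2\epsilon\Delta}{r^4},\qquad \Xi=\frac{9(\bar n^2J^2-M^2a^2)}{r^4}.
$$

We subtract the Kerr versions of Eqs. (7) and (8) and drop terms of order $a^4$. This leaves

$$
n^2=1+\left[1+\frac{a^2(r+2M)\cos^2\theta}{r^3}\right]\epsilon\Delta\,\partial_r\ln\sqrt{\mathcal A}+\Xi\sin^2\theta-\Delta w'\beta_2(3\cos^2\theta-1),
$$

$$
w'\,\partial_\theta\ln n=(\beta_2+h)\sin\theta\cos\theta .
$$

At this order $\partial_r\ln\sqrt{\mathcal A}=2/r-a^2[r+3M+(r-3M)\cos^2\theta]/r^4$. The two equations give

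$$
n_2=(r+7M)h-\Xi-3\Delta w'\beta_2,\qquad w'n_2=-\bar n^2(\beta_2+h).
$$

Solving them, we obtain

$$
\beta_2=\frac{\bar n^2h+w'\left[(r+7M)h-\Xi\right]}{3\Delta w'^2-\bar n^2},\qquad n_e^2=\bar n^2-(r+3M)h+\Xi+\Delta w'\beta_2+O(a^4). \tag{37}
$$

At $a=0$ the denominator equals $\bar n^2\{3(r-m)^2/[r(r-2m)]-1\}$, which is positive. By Eq. (16) the linearized boundary-value problem has a unique solution, so Eq. (37) is the Taylor expansion of the exact one.

## VI. Conclusion

We have extended the slowly rotating geometry of Datta and Singha to exact solutions at every subextremal spin, with the radial stress kept identically zero. The profile remains free, and the rotation law is restricted by an explicit inequality, which the continued ZAMO law always satisfies. The field equations reduce to a shooting problem at each radius that has exactly one solution. The light ring, the ISCO, the constants of motion and the vertical frequency do not require solving it.

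Three limitations should be kept in mind.

- The flattening of the halo is fixed by the choice (17). For example, it produces no tidal field in a central cavity. Other shapes require other data in Result 1.
- We have not computed the constants $c_*$ and $a_*$. For the untruncated Hernquist profile at high spin, the metric and the orbital formulas are exact, but the fluid form (4) and the energy conditions are proved only in the range covered by Result 3(a).
- As in Refs. [6, 9], the source is an effective fluid. We make no claim about its kinetic realization or its stability.

## Appendix A: Regularity of the horizon

The variables $\sqrt\Delta\,P$ and $\sqrt\Delta\,Q$ obey Eq. (11) with coefficients $\Delta A$, $\Delta^2B$ and $\Delta\Gamma$. These are smooth up to $r=r_+$, where they take their Kerr values. This follows from Eq. (21), from $\Delta w'=r-M+\epsilon\Delta$, and from $D\omega=O(\Delta)$. Near the equator, the same holds for the system obeyed by $\Delta\beta$ and $\sqrt\Delta\,\tau$.

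Use the axis value $n_0$ of $n$ as the shooting parameter. At $r_+$ the coefficient $\Delta A$ vanishes, so the system is invariant under $(P,Q)\to(P/n_0,\,n_0Q)$. Its solution is therefore the rescaled Kerr solution, with $n\equiv n_0$ and $\Delta\beta\equiv0$. Since $\Delta\beta$ is smooth in $(r,\theta,n_0)$, so is $\beta$.

Now multiply Eq. (7) by $\Delta$ and let $r\to r_+$. In this limit $\Delta\dot\nu\to r_+-M$, $e^{\mu+\psi}\to X\sin\theta$ and $\omega_\theta\to0$. Moreover, $\omega_r/\alpha$ differs from its Kerr value by $\eta(r_+)/X=0$. Subtracting the Kerr equation leaves

$$
2(r_+-M)\,\partial_\theta(\beta\sin\theta)=(1-n_0^2)\,R\,\Sigma\sin\theta .
$$

Because $R>0$, the condition $\beta(\pi/2)=0$ has the simple root $n_0=1$. The implicit function theorem gives a solution that is smooth up to $r_+$, and smooth in $a$. It has $n=1$ and $\beta=0$ on the horizon. By uniqueness it is the solution of Result 2. The Komar integrand on the horizon is that of Kerr, so $J_H=Ma$.

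With $\kappa$ and $\Omega_H$ from Eq. (19), introduce Kruskal coordinates by

$$
y_+y_-=y\equiv r-r_+,\qquad y_+/y_-=e^{2\kappa t},\qquad \tilde\phi=\phi-\Omega_Ht .
$$

The forms $dy$ and $y\,dt$ are smooth, and $dy^2/y-4\kappa^2y\,dt^2=4\,dy_+dy_-$. The function $yN^2$ is smooth and positive. Also,

$$
\frac{e^{2\nu}}{y^2N^2}=4\kappa^2+O(y),\qquad \omega=\Omega_H+O(y),
$$

with smooth remainders. Hence the metric (1) is smooth and nondegenerate across $y_+y_-=0$. This proves Result 2(i).

The tensor $T$ is smooth in these coordinates and invariant under the boost $y_\pm\to e^{\pm b}y_\pm$. So $T_{\pm\pm}$ is divisible by $y_\mp^2$, and $T_{\pm\tilde\phi}$ by $y_\mp$. This makes $(T_{\hat t\hat t}+T_{ab}k^ak^b)/\Delta$ and $T_{\hat t\hat\phi}/\sqrt\Delta$ continuous up to the horizon. Together with $T_{ab}k^b=0$, it gives the continuity of the quantities (31).

## Appendix B: Positive matter near a rapidly rotating horizon

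We prove Result 3(c). By part (a), we may assume $r_{\rm in}<r_1$. Call a tensor *positive* if $T_{ab}W^aW^b>0$ for every nonzero causal vector $W$. Positive tensors form an open convex cone. A positive source obeying Eq. (3) has $T_{\hat t\hat t}+T_{\hat\phi\hat\phi}>2|T_{\hat t\hat\phi}|$, so it has the fluid form (4).

Second radial derivatives of the data enter $8\pi T^i{}_j$ only through $N^{-1}\partial_r(K\delta^i_j-K^i{}_j)$, as in the junction conditions [17]. We first construct a variation of $K^i{}_j$ for which this term is positive.

On a Kerr cylinder, let $\delta K^i{}_j$ be diagonal in the ZAMO frame, with $\delta K^{\hat t}{}_{\hat t}-\delta K^{\hat\phi}{}_{\hat\phi}=1$. The linearization of Eq. (7) fixes $\delta K^{\hat\theta}{}_{\hat\theta}$. That of Eq. (8) then becomes

$$
2s\,\partial_s\delta\tau+\left(1+\frac{\mu_r}{w'}\right)\delta\tau=\frac{v(\nu-\psi)}{2w'} .
$$

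The right side is positive, because $v\omega_+>0>v\omega_-$. An integrating factor gives a unique solution that is smooth at $s=0$, and this solution is positive.

Define $8\pi N\hat T^i{}_j=\delta K\,\delta^i_j-\delta K^i{}_j$. Its eigenvalues satisfy

$$
\hat p_\theta=\frac{\delta\tau}{8\pi N}>0,\qquad \hat\rho+\hat p_\phi=\frac{1}{8\pi N}>0,\qquad w'\hat\rho=\mu_r\,\hat p_\theta+\psi_r\,(\hat\rho+\hat p_\phi)>0 .
$$

The last relation is the linearized Gauss equation $\hat T^i{}_jK^j{}_i=0$. Thus $\hat T$ is positive.

This variation is produced, with $\delta N=-N\delta\tau/\tau$ and $\delta\beta=0$, by changing $\partial_r(\mu,\nu,\psi,\omega)$ by

$$
\hat g=N\left(\delta K^{\hat\theta}{}_{\hat\theta},\ \delta K^{\hat t}{}_{\hat t},\ \delta K^{\hat\phi}{}_{\hat\phi},\ 0\right)-\frac{\delta\tau}{\tau}\,\partial_r(\mu,\nu,\psi,\omega).
$$

By Eq. (16), it is the unique linear response to this change. The $\nu$ and $\psi$ entries of $\hat g$ sum to zero, which preserves Eq. (2). Its $\mu$ and $\psi$ entries agree on the axis by Eq. (8), which preserves regularity there.

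Now take $\Theta=e^{-\ell/(r-r_{\rm in})}$ for $r>r_{\rm in}$, and $\Theta=0$ otherwise. Rescale $t$ and shift $\phi$ so that $\alpha=1$ and $\varpi=0$ at $r_{\rm in}$, and put $F=\ln\alpha$. Add $\Lambda(r)F(r)\hat g$ to the data (17), where $\Lambda\ge0$ is smooth and vanishes for $r\ge2r_1$.

As $\ell\to\infty$, we have $F''>0$, $F''\to0$ and $F,F',\varpi=o(F'')$, uniformly on $r_{\rm in}<r\le2r_1$. The conditions (12) are open, so Result 1 applies for large $\ell$. The source is a smooth function of $(r,\theta,F,F',F'',\varpi)$ that vanishes when the last four arguments do. Therefore

$$
T=F''\left[\hat T_0+\Lambda\hat T+o(1)\right],
$$

where $\hat T_0$ is the coefficient for the undeformed data.

By Eq. (30), $\hat T_0$ is positive on $[r_1,2r_1]$. Choose $\Lambda$ so large on $[r_{\rm in},r_1]$ that $\hat T_0+\Lambda\hat T$ is positive there too, and then choose $\ell$ large. The source is then positive for $r_{\rm in}<r\le2r_1$, and part (a) covers all larger radii. ∎

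The halos obtained in this way are dilute near the hole, and their density rises steeply outward.

## References

[1] P. Amaro-Seoane *et al.*, "Laser Interferometer Space Antenna," arXiv:1702.00786.

[2] E. Barausse, V. Cardoso and P. Pani, Phys. Rev. D **89**, 104059 (2014).

[3] A. Einstein, Ann. Math. **40**, 922 (1939).

[4] P. S. Florides, Proc. R. Soc. Lond. A **337**, 529 (1974).

[5] V. Cardoso, K. Destounis, F. Duque, R. P. Macedo and A. Maselli, Phys. Rev. D **105**, L061501 (2022).

[6] S. Datta and C. Singha, "Geometric properties of slowly rotating black holes embedded in matter environments," arXiv:2602.10579.

[7] X.-H. Feng and B. Wang, "Quasinormal modes of slowly rotating black holes in Hernquist halos: Redshift and angular momentum," arXiv:2610.39548.

[8] K. Destounis, "Gravitational ringdown of slowly rotating black holes in matter halos: Fluid response, redshift and parity splitting," arXiv:2612.04500.

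[9] P. G. S. Fernandes and V. Cardoso, "Spinning black holes in astrophysical environments," arXiv:2507.04389.

[10] K. Destounis and P. G. S. Fernandes, arXiv:2508.20191 and arXiv:2612.00136.

[11] R.-H. Yue, Y.-Q. Zhao and W.-L. Qian, "A metric solution for rotating black holes embedded in dark matter halos with central spikes," arXiv:2605.15330.

[12] S.-F. Shen, W.-L. Qian, K. Lin, X.-M. Kuang, D. Wen and R.-H. Yue, "Cuspy images and muted frame dragging of spinning black holes in spiky dark matter halos," arXiv:2612.47976.

[13] R. F. Baierlein, D. H. Sharp and J. A. Wheeler, Phys. Rev. **126**, 1864 (1962).

[14] E. P. Belasco and H. C. Ohanian, J. Math. Phys. **10**, 1503 (1969).

[15] R. Bartnik and G. Fodor, Phys. Rev. D **48**, 3596 (1993).

[16] J. M. Bardeen, W. H. Press and S. A. Teukolsky, Astrophys. J. **178**, 347 (1972).

[17] W. Israel, Nuovo Cimento B **44**, 1 (1966).
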